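# Cache-aided Gaussian broadcasting: a factor 3/2 for arbitrary placement, and exact results for linear and uncoded placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiri and Gündüz bounded the power needed to serve $K$ cache-aided users over a Gaussian broadcast channel. Their converse assumes uncoded placement and does not match their scheme. For arbitrary placement, the best known approximation factor has been about 2 since 2017, even for equal channel gains. We lower it to 3/2, up to an explicit correction that vanishes for large libraries or large caches. For linear placement and equal gains, we show that every corner point of the scheme is optimal as the library grows. For uncoded placement, we determine the peak power for all gains, and the average power for well-separated gains.

## 1. Model and previous results

We use the model of [1]. A server holds independent uniform files $W=(W_1,\dots,W_N)$ of rate $R$. User $k$ stores a function $Z_k$ of $W$, of size at most $M<N$ files. Given a demand $d\in[N]^K$, the server sends a codeword of length $n$. The users receive it in white Gaussian noise of variances $v_1\ge\dots\ge v_K>0$, where $v_k=1/h_k^2$ in the notation of [1]. User $k$ must decode $W_{d_k}$ with vanishing error probability. The *peak* power is the maximum over $d$, and the *average* power is the mean over uniform $d$.

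As in [1], placement is done without channel knowledge. Formally, one placement must meet the power constraint for every assignment of the noise levels to the users. Only Theorem 3 uses this assumption.

Put $\mu=M/N$, $t=K\mu$ and $J=\min\{N,K\}$. For integers $0\le s\le K$ let
$$\ell_i(s)=\binom{K-i}{s}\Big/\binom Ks=\binom{K-s}{i}\Big/\binom Ki,$$
and interpolate linearly in $s$. Write $\ell_i=\ell_i(t)$ and $L_k=\ell_1+\dots+\ell_k$. For integer $t$, $L_K=(K-t)/(t+1)$ is the Maddah-Ali–Niesen load [2].

Each $\ell_i(\cdot)$ is convex and nonincreasing, so
$$\mathbb E\,\ell_i(S)\ge \ell_i\quad\text{whenever }\mathbb E S\le t. \tag{1}$$
Taking $S$ binomial gives $\ell_i\le(1-\mu)^i$.

With $v_{K+1}=0$, define the convex nondecreasing function
$$\mathcal P_R(\Lambda_1,\dots,\Lambda_K)=\sum_k (v_k-v_{k+1})\,(4^{R\Lambda_k}-1).$$
Theorem 1 of [1] achieves the peak power $\hat P_{\rm UB}(R)=\mathcal P_R\big((L_{\min\{k,N\}})_k\big)$. The converse in [1], for uncoded placement, has $(1-i\mu)^+$ in place of $\ell_i$.

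The best other results that I know are as follows.

* **Arbitrary placement, noiseless link.** Yu, Maddah-Ali and Avestimehr [3] proved that the load $L_J$ is optimal within a factor 2.00884, and within 2 if $N\ge K(K+1)/2$. The gap to their bounds tends to 2 when $M$, $t$ and $1/\mu$ are large. This is still the guarantee quoted in November 2026 [9]. As $N\to\infty$ their bounds are tight for $K\le5$, for $t\le1$, and on roughly the upper half of the memory range.
* **Arbitrary placement, unequal gains.** Joudeh, Lampiris, Elia and Caire [4], improving [5], obtained a factor 2.01 in the delivery time, with an additional additive gap at finite SNR.
* **Uncoded placement.** Exact results are known for the noiseless link [6, 7], also with offline users [9], and for the Gaussian channel with two users [8].

## 2. New results

Let $\hat P^*(R)$ be the optimal peak power over all placements.

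**Theorem 1 (arbitrary placement).** Define
$$\rho_k=\max\left\{1-\mu,\ \ \frac{N-M}{\tfrac32M+1+\max\{N/k,\,2\}}\right\}.$$

(a) Every noiseless scheme has peak load at least $\rho_K$. On the Gaussian channel, $\hat P^*(R)\ge\max_k v_k(4^{R\rho_k}-1)$.

(b) We have $L_J\le\gamma\rho_K$, and hence
$$\frac{v_K}{v_1}\,\hat P_{\rm UB}(R/\gamma)\le \hat P^*(R)\le\hat P_{\rm UB}(R),$$
for each of the following values of $\gamma$:

* $\gamma=\frac32$, if $N\ge2K$ and $t$ is an integer;
* $\gamma=\frac32(1+K/N)$, if $N\ge 2K$;
* $\gamma=\frac32+3/M$, for all $N$, $K$ and $M>0$.

(c) If $N\ge2K$, then for all gains $\hat P^*(R)\ge\hat P_{\rm UB}(R/\gamma')/K$, where $\gamma'=1.89\,(1+K/N)$.

A placement is *linear* if the library is a vector over a finite field and each cache is a linear function of it. Coding across files is allowed, and delivery is unrestricted.

**Theorem 2 (linear placement).** Put
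$$\rho_{\rm lin}=\frac{K-t}{t+1}-10K^2N^{-1/3}.$$
With linear placement, the average noiseless load is at least $\rho_{\rm lin}$, and the average power is at least $v_K(4^{R\rho_{\rm lin}}-1)$. Thus, for equal gains, fixed $K$ and integer $t$, the optimal peak and average powers under linear placement both tend to $\hat P_{\rm UB}(R)$ as $N\to\infty$.

Let $\nu_k(d)$ be the number of distinct files requested by the $k$ weakest users. Put $P_0(d)=\mathcal P_R\big((L_{\nu_k(d)})_k\big)$, and let $\ell_*$ be the smallest positive $\ell_i$.

**Theorem 3 (uncoded placement).**

(a) The optimal peak power equals $\hat P_{\rm UB}(R)$, for all parameters and all gains.

(b) The optimal average power is at least $\mathbb E_dP_0(d)$. Equality holds if
$$v_k/v_{k+1}\ge 4^{R(2K+1)}/(4^{R\ell_*}-1)\quad\text{for all }k<K.$$
In this regime the optimum can be strictly below the average-power upper bound in Theorem 1 of [1].

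**Scope.** Theorem 1(b) beats the factor 2 whenever $N>3K$ or $M>6$. Part (c) beats the high-SNR factor 2.01 of [4], for content-only traffic, whenever $N\ge16K$. I do not claim to improve 2.00884 in the remaining range $N\le3K$, $M\le6$. Theorem 2 is shown to be tight only for integer $t$.

## 3. Proof of Theorem 1

### 3.1 Reduction

Entropies are measured in files. We show that $\rho\ge\rho_K$ for any sequence of schemes in which each demand $d$ has an observation $Y_d$ satisfying
$$I(W;Y_d)\le\rho,\qquad H(W_{d_k}\mid Y_d,Z_k)\le\varepsilon\ \text{ for all }k,\qquad \varepsilon\to0. \tag{2}$$

This implies part (a). On a noiseless link, $Y_d$ is the message. On the Gaussian channel, keep only the $k$ weakest users and let $Y_d$ be the output of the strongest of them. Degradedness and Fano's inequality give (2) for these $k$ users, with $4^{R\rho}=1+P/v_k$, where $P$ is the peak power.

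Average over all relabellings of users and files, and define
$$f_k(j)=\mathbb E\,H(W\mid Z_1,\dots,Z_k,W_1,\dots,W_j),\qquad z_k(j)=f_{k-1}(j)-f_k(j),$$
with $f_k(j)=0$ for $j\ge N$. Then $f_0(j)=(N-j)^+$. Since conditioning reduces entropy, $f_k$ is convex and nonincreasing, and $z_k$ is nonincreasing with values in $[0,M]$.

Pass to a subsequence along which all $f_k(j)$ converge. The $O(\varepsilon)$ terms vanish in the limit, and we omit them. Put $a_0=N$, $r_0=\rho$, and for $1\le k\le J$,
$$a_k=f_k(k),\qquad w_k=f_k(k-1)-f_k(k),\qquad r_k=r_{k-1}-w_k .$$

### 3.2 Two inequalities

Part (a) of the next lemma is the standard chain bound [3, 10]. Part (b) is a conditional version of the argument behind Theorem 4 of [3]. The new ingredient is the potential in §3.3, which makes the two bounds add.

**Lemma 1.** Let $1\le k\le J$.

(a) $r_k\ge0$.

(b) If integers $p\ge0$ and $m,\alpha\ge1$ satisfy $p+m\le K-k+1$ and $\alpha m\ge N-k$, then
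$$p\,a_k-\tfrac12\alpha p(p+1)\,r_k\le\sum_{j\ge0}z_k(k+j\alpha).$$

*Proof.* (a) Suppose users $1,\dots,k$ request files $1,\dots,k$, and let $C_i=(Z_{[i]},W_{[i]})$. For $i\le k$, the chain rule and (2) give
$$I(W;Y_d\mid C_{i-1})\ge H(W_i\mid C_{i-1},Z_i)+I(W;Y_d\mid C_i).$$
Sum and average. Whatever the other requests are, we get
$$0\le \mathbb E\,I(W;Y_d\mid Z_{[k]},W_{[k]})\le r_k. \tag{3}$$

(b) Let $C=(Z_{[k-1]},W_{[k]})$. For $1\le j\le m$, let the block $B_j$ consist of those files numbered $k+(j-1)\alpha+1,\dots,k+j\alpha$ that exist. Choose $p+m$ of the users $k,\dots,K$, label them $l=-p,\dots,m-1$, and call their caches $Z^{(l)}$.

Consider $p$ rounds of $\alpha$ transmissions each, with observations that are independent given $W$. In round $i$:

* the original users $1,\dots,k-1$ request files $1,\dots,k-1$;
* if $1\le i+l\le m$, the user labelled $l$ requests the files of $B_{i+l}$, one per transmission;
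* every other request is for file $k$.

Let $T_i$ be the observations from rounds $1,\dots,i$, and put $e(i,j)=H(Z^{(j-i)}\mid C,T_i,B_{\le j})$. The user labelled $j-i$ decodes $B_j$ from $T_i$, so
$$H(B_j\mid C,T_i,B_{<j})=I(B_j;Z^{(j-i)}\mid C,T_i,B_{<j})\le e(i-1,j-1)-e(i,j).$$
Sum over $i\in[p]$ and $j\in[m]$. The right side telescopes along diagonals, so
$$\sum_{i=1}^p H(W\mid C,T_i)\le\sum_{j=0}^{m-1}e(0,j)+\sum_{i=1}^{p}e(i,0).$$

Now $H(W\mid C,T_i)-e(i,0)=H(W\mid C,Z^{(-i)},T_i)$. The user labelled $-i$ requests file $k$ in all $i\alpha$ transmissions of $T_i$. By (3) and conditional independence, the last entropy averages to at least $a_k-i\alpha r_k$. Finally, $e(0,j)$ averages to $z_k(k+j\alpha)$. ∎

In particular, convexity gives $\rho\ge w_1\ge f_1(0)/N\ge1-\mu$. By increasing $\rho$ by an arbitrarily small amount, we may assume that every $r_k>0$.

### 3.3 The potential

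Let $\kappa=\min\{K,N/2\}$. For integers $0\le k<\kappa$ put
$$N_k=N-k,\qquad \kappa_k=\kappa-k,\qquad x_k=1+N_k/\kappa_k\ge3,$$
$$b_k=a_k+2\sum_{j>k}f_k(j),\qquad \delta_k=a_k-b_k/N_k,\qquad \Psi_k=r_kb_k+a_k\delta_k .$$
Here $b_k$ is twice the area under the piecewise linear graph of $f_k$ over $[k,N]$. Convexity gives $\delta_k\ge0$, so $\Psi_k\ge0$.

The idea is that each part of Lemma 1 lowers $\Psi_k$ by about $a_k^2$ per step, while $a_k$ falls by at most about $M$. Summing $2a_k^2$ produces the constant $2/3$.

**Proposition.** For $0\le k<\kappa$,
$$\tfrac32M\,\Psi_k\ge a_k^2\,(a_k-M-x_kr_k). \tag{4}$$

At $k=0$ we have $b_0=N^2$ and $\delta_0=0$. So (4) reads $(\frac32M+x_0)\rho\ge N-M$, with $x_0=1+\max\{N/K,2\}$. This proves Theorem 1(a).

*Proof.* We use downward induction on $k$. Abbreviate
$$u=f_{k+1}(k),\quad z=a_k-u\in[0,M],\quad w=w_{k+1},\quad a=a_{k+1}=u-w,$$
$$r=r_{k+1},\quad y=x_k(r+w),\quad s=u-y.$$
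The right side of (4) is $(u+z)^2(s+z-M)$. Convexity of $f_{k+1}$ gives the equivalent inequalities
$$u\le N_kw,\qquad a\le(N_k-1)w,\qquad N_ka\le(N_k-1)u. \tag{5}$$

If $s\le0$, then (4) is trivial, so assume $s>0$. Then $w<u/3$. Also $u>y\ge u/\kappa_k$ by (5), so $k+1<\kappa$. Thus the base case is always trivial, and we may use (4) at $k+1$.

**Step 1: the induction hypothesis.** Write $x=x_k$ and $x'=x_{k+1}$. By (5),
$$x'-x=\frac{(x-2)(x'-1)}{N_k-1}\le\frac{(x-1)x'w}{a}.$$
Therefore
$$s=a-(x-1)w-xr\le\Big(1-\frac{(x-1)w}{a}\Big)(a-x'r).$$
The first factor is positive because $s>0$, and hence so is the second. The first factor is at most $1-2w/a\le(1+w/a)^{-2}=a^2/u^2$. So $a^2(a-x'r)\ge u^2s$, and
$$\tfrac32M\,\Psi_{k+1}\ge(u^2s-Ma^2)^+. \tag{6}$$

**Step 2: the drop in potential.** Write $b_k=\beta+\zeta$, where
$$\beta=u+a+b_{k+1},\qquad \zeta=z+2\sum_{j>k}z_{k+1}(j).$$
The number $\beta$ is twice the area under $f_{k+1}$ over $[k,N]$. Since $f_{k+1}(k+\xi)\ge(u-w\xi)^+$ for $\xi\ge 0$, we have $w\beta\ge u^2$. With $\Gamma=r(\zeta+u+a)\ge0$, it follows that
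$$r_kb_k=(r+w)(\beta+\zeta)\ge rb_{k+1}+\Gamma+u^2+w\zeta .$$

Next, (5) gives
$$u-\frac{\beta}{N_k}\ge\frac{(N_k-1)a-b_{k+1}}{N_k}=\frac{N_k-1}{N_k}\,\delta_{k+1}\ge\frac au\,\delta_{k+1}.$$
Since $\delta_k=(u-\beta/N_k)+z-\zeta/N_k$, we obtain
$$a_k\delta_k\ge u\delta_k\ge a\delta_{k+1}+uz-w\zeta .$$
Adding the two estimates,
$$\Psi_k\ge\Psi_{k+1}+u(u+z)+\Gamma. \tag{7}$$

**Step 3: a lower bound on $\Gamma$.** Choose
$$\alpha=\Big\lceil\frac{N_k-1+a/r}{\kappa_k}\Big\rceil,\qquad p=\Big\lfloor\frac{a}{\alpha r}\Big\rfloor,\qquad m=\Big\lceil\frac{N_k-1}{\alpha}\Big\rceil .$$
Then $p+(N_k-1)/\alpha\le\kappa_k\le K-k$, so $p+m\le K-k$. Apply Lemma 1(b) at index $k+1$, multiply by $2\alpha$, and put $\lambda=\alpha p$. Since $z_{k+1}$ is nonincreasing,
$$2\lambda a-\lambda(\lambda+\alpha)r\le2\alpha z_{k+1}(k+1)+2\sum_{j>k+1}z_{k+1}(j)\le\zeta+2(\alpha-1)z .$$

The choice of $p$ gives $(a-\lambda r)(a-(\lambda+\alpha)r)\le0$. So $r$ times the left side is at least $a^2-\alpha ra$, and
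$$\Gamma\ge r(\zeta+a)\ge a^2-(\alpha-1)r\,(a+2z).$$
By (5), $(\alpha-1)r\le((N_k-1)r+a)/\kappa_k\le N_k(r+w)/\kappa_k\le y-w$. Hence
$$\Gamma\ge a^2-(y-w)(a+2z). \tag{8}$$

**Step 4: conclusion.** Inequalities (4) and (6)–(8) are homogeneous, so rescale to $u=1$. Then $y+s=1$, $a=1-w$ and $w<1/3$. From (8),
$$\Gamma\ge s-2yz+(2z-1)w. \tag{9}$$
By (6) and (7), it suffices to prove
$$D:=(s-Ma^2)^++\tfrac32M(1+z+\Gamma)-(1+z)^2(s+z-M)\ge0 .$$
With the other quantities fixed, $D$ increases in $M$. So we may take $M=z$.

*Case $s\ge z$.* Use $\Gamma\ge s-2yz-w$ and $1-a^2\ge\frac32w$ to get
$$D\ge s-z+\tfrac32z(1+z+s-2yz)-(1+z)^2s=\tfrac z2\,(y+z-4yz).$$
Here $y+z\le1$, so $4yz\le(y+z)^2\le y+z$ and $D\ge0$.

*Case $s<z\le\frac12$.* Then $D\ge z(1+z)\big(\frac32-(1+z)\big)\ge0$.

*Case $s<z$ and $z>\frac12$.* By (9),
$$D\ge g(s):=\tfrac32z\big[1+z+(s-2(1-s)z)^+\big]-(1+z)^2s .$$
On $[0,\min\{z,1\}]$ the function $g$ is piecewise linear, with a single breakpoint $s_0=2z/(1+2z)$. We have $g(0)>0$ and
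$$g(s_0)=\frac{z(1+z)(z-\frac12)}{1+2z}\ge0.$$
If $z\le1$, then $g(z)=\frac z2(2z-1)^2\ge0$. If $z\ge1$, then $g(1)=\frac12z^2+z-1>0$. So $D\ge0$ in every case. ∎

### 3.4 Proof of parts (b) and (c)

**(b)** If $N\ge2K$, then $\rho_K\ge(K-t)/(\frac32t+1+K/N)$. For integer $t$ this is at least $\frac23L_K$.

For $t\ge K-1$ we have $L_K=1-\mu\le\rho_K$. For $t\in[j-1,j]$ with $1\le j\le K-1$, we have $L_K+1=(K+1)\frac{2j-t}{j(j+1)}$, and
$$\frac{(2j-t)(t+\frac23)}{j(j+1)}\le\frac{(j+\frac13)^2}{j(j+1)}\le1-\frac1{3(j+2)}\le\frac{K+\frac23}{K+1}.$$
This gives $L_K\le(K-t)/(t+\frac23)$. So for $N\ge2K$,
$$\frac{L_K}{\rho_K}\le\frac32+\frac{K/N}{t+2/3}\le\frac32+\min\Big\{\frac{3K}{2N},\frac1M\Big\}.$$

If $N<2K$, use $L_J\le\sum_{i\ge1}(1-\mu)^i=(N-M)/M$ and $\rho_K\ge(N-M)/(\frac32M+3)$.

The power inequality follows from (a) and $\hat P_{\rm UB}(R/\gamma)\le v_1(4^{RL_J/\gamma}-1)$.

**(c)** Since $\hat P_{\rm UB}(R/\gamma')\le K\max_kv_k(4^{RL_k/\gamma'}-1)$, it suffices to show $L_k\le\gamma'\rho_k$ for all $k$. With $q=1-\mu$, we have $L_k/\rho_k\le(1+K/N)\,\phi_k$, where
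$$\phi_k=(1+q+\dots+q^{k-1})\,\min\{1,\ \tfrac1k+\tfrac32\mu\}.$$
Clearly $\phi_1=1$. The function $\phi_2$ increases up to $q=2/3$ and then decreases, so $\phi_2\le5/3$. Likewise $\phi_3$ peaks at $q=5/9$, with value $151/81<1.87$.

For $k\ge4$ put $\tau=k\mu$, so that $\phi_k\le(1-q^k)(\frac32+\frac1\tau)$. If $\tau\ge4$, this is at most $7/4$. Otherwise $q^k\ge\theta^4$ with $\theta=1-\tau/4$, and
$$\phi_k\le\tfrac14(7+\theta+\theta^2+\theta^3-6\theta^4)\le\tfrac14\big(7+\tfrac{17}{32}\big)<1.89 .$$
Here we used the AM–GM bounds $\theta\le2\theta^4+\frac38$, $\theta^2\le2\theta^4+\frac18$ and $\theta^3\le\frac32\theta^4+\frac1{32}$. ∎

## 4. Proof of Theorem 2

Assume the decoding condition in (2), and let $\bar\rho=\mathbb E_dI(W;Y_d)$. We show that $\bar\rho\ge\rho_{\rm lin}-K\varepsilon$. This suffices, because concavity of the logarithm gives $4^{R\bar\rho}\le1+\bar P/v_K$ for average power $\bar P$.

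By restricting scalars we may assume that the field is prime. Identify a subspace $V$ of linear forms on the library with the random vector of their values. Then $H(V)$ is proportional to $\dim V$, and $H(V\mid V')=H(V\mid V\cap V')$. Files and caches are subspaces of $W$.

The next lemma is an entropy form of Christ's Brascamp–Lieb theorem for finite abelian groups [11]. We prove it by the standard doubling argument, as in [15].

**Lemma 2.** Let $U\subseteq G_k\subseteq U'$ be subspaces. Suppose that $\sum_kI(V;G_k\mid U)\le\lambda H(V\mid U)+\eta$ for every subspace $V$ between $U$ and $U'$. Then every random variable $Y$ satisfies
$$\sum_kI(Y;G_k\mid U)\le\lambda I(Y;U'\mid U)+\eta .$$

*Proof.* Pass to a complement of $U$ in $U'$ and replace $Y$ by $(Y,U)$. This reduces to $U=0$.

For a random point $\xi$ of the dual of $U'$, let $\xi_k$ be its restriction to $G_k$, and put
$$\Phi(\xi)=\sum_k\big(H(G_k)-H(\xi_k)\big)-\lambda\big(H(U')-H(\xi)\big).$$
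It suffices to show $\Phi\le\eta$, and to apply this to the conditional laws given $Y$.

Let $\xi$ maximize $\Phi$, translated so that $0$ is in its support, and let $\xi'$ be an independent copy. Then
$$2H(\xi)=H(\xi+\xi')+H(\xi\mid\xi+\xi'),\qquad 2H(\xi_k)\ge H(\xi_k+\xi_k')+H(\xi_k\mid\xi+\xi').$$
So $2\Phi(\xi)\le\Phi(\xi+\xi')+\mathbb E\,\Phi(\xi\mid\xi+\xi')$, and $\xi+\xi'$ is also a maximizer. The iterated sums converge to the uniform law on the span of the support, which is $V^\perp$ for some subspace $V$. At that law, $\Phi=\sum_kI(V;G_k)-\lambda H(V)\le\eta$. ∎

### 4.1 A filtration

We use a relative Harder–Narasimhan filtration. The function
$$F_\lambda(U)=\sum_kH(Z_k\cap U)-\lambda H(U)$$
is supermodular on subspaces. For a set $A$ of files, let $U_\lambda(A)$ be a maximizer of $F_\lambda$ among subspaces containing $W_A$, of largest dimension. Then $U_0(A)=W$. Maximality of $U=U_\lambda(A)$ gives
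$$\sum_kI(V;Z_k\mid U)\le\lambda H(V\mid U)\quad\text{for every subspace }V. \tag{10}$$

If $A\subseteq A'$ and $\lambda\ge\lambda'$, then $U=U_\lambda(A)$ is contained in $U'=U_{\lambda'}(A')$. Indeed,
$$F_{\lambda'}(U+U')-F_{\lambda'}(U')\ge F_{\lambda'}(U)-F_{\lambda'}(U\cap U')\ge F_\lambda(U)-F_\lambda(U\cap U')\ge0,$$
so $U+U'=U'$.

The next lemma says that adding the requested files to the caches raises the constant in (10) by only one, up to an error term.

**Lemma 3.** Fix $A$, $\lambda$ and $d$. Let $E_k=Z_k+W_{d_k}$ and $U^j=U_\lambda(A\cup\{d_1,\dots,d_j\})$. Put
$$\eta=\sum_kI(W_{d_k};U^{k-1}\mid Z_k,U^0).$$
Then every subspace $V\supseteq U^0$ satisfies $\sum_kI(V;E_k\mid U^0)\le(\lambda+1)H(V\mid U^0)+\eta$.

*Proof.* Let $V_j=V\cap U^j$ for $0\le j\le K$, and $V_{K+1}=V$. Put
$$h_j=H(V_j\mid V_{j-1})=H(V_j\mid U^{j-1}),\qquad c_{jk}=I(V_j;Z_k\mid U^{j-1}).$$
Expand $I(V;E_k\mid U^0)=\sum_jI(V_j;E_k\mid V_{j-1})$.

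* The term $j=k$ is at most $h_k$.
* A term with $j>k$ is at most $c_{jk}$, because $V_{j-1}+E_k\subseteq U^{j-1}+Z_k$.
* The terms with $j<k$ sum to $I(V_{k-1};Z_k\mid U^0)+I(V_{k-1};W_{d_k}\mid Z_k,U^0)$. This is at most $\sum_{j<k}c_{jk}$ plus the $k$th term of $\eta$.

Sum over $k$. By (10), $\sum_kc_{jk}\le\lambda h_j$, and $\sum_jh_j=H(V\mid U^0)$. ∎

### 4.2 Summing over the filtration

Fix $A$ and let $T=\lceil N^{1/3}\rceil$. From now on write $\lambda_i=iK/T$ and $U_i=U_{\lambda_i}(A)$ for $0\le i\le T$. Then $W=U_0\supseteq\dots\supseteq U_T$. Let $\eta_i$ be the error term of Lemma 3 at $\lambda_i$.

Put $G_{ki}=(E_k+U_i)\cap U_{i-1}$. Since $H(E_k\mid G_{ki})=H(E_k\mid U_{i-1})$,
$$I(Y_d;E_k\mid U_i)=I(Y_d;G_{ki}\mid U_i)+I(Y_d;E_k\mid G_{ki})\le I(Y_d;G_{ki}\mid U_i)+I(Y_d;E_k\mid U_{i-1}).$$
Iterate this, and apply Lemmas 2 and 3 to each pair $U_i\subseteq U_{i-1}$. Together with decodability, this gives for every $1\le j\le T$
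$$\sum_kH(W_{d_k}\mid Z_k,U_j)\le K\varepsilon+\sum_{i=1}^j\big[(\lambda_i+1)I(Y_d;U_{i-1}\mid U_i)+\eta_i\big]. \tag{11}$$

Define $m_i$ and $s_i$ by
$$Nm_i=H(U_{i-1}\mid U_i),\qquad Nm_is_i=\sum_kI(U_{i-1};Z_k\mid U_i).$$
Maximality of $U_{i-1}$ and $U_i$ gives $s_i\in[\lambda_{i-1},\lambda_i]$. If $m_i=0$, take $s_i=\lambda_i$.

Average (11) over uniform $d$. The left side becomes at least
$$\frac1N\sum_kH(W\mid Z_k,U_j)=\sum_{i=1}^j(K-s_i)m_i .$$
The weights $1/(\lambda_i+1)$ are decreasing and at most 1, and $\sum_iI(Y_d;U_{i-1}\mid U_i)\le I(Y_d;W)$. Summation by parts therefore gives
$$\sum_i\frac{K-s_i}{\lambda_i+1}\,m_i\le\bar\rho+K\varepsilon+\sum_i\mathbb E_d\eta_i. \tag{12}$$

Let $c(s)=(K-s)/(s+1)$. On $s\ge0$ it is convex, decreasing and $(K+1)$-Lipschitz. The left side of (12) is at least $\sum_ic(s_i)m_i-K^2/T$.

Form a probability distribution with mass $m_i$ at $s_i$ and the remaining mass at $K$, where $c$ vanishes. Its mean is $K-\frac1N\sum_kH(W\mid Z_k,U_T)$. Up to an additive constant, $F_K(U)=\sum_kH(W\mid Z_k,U)$. Comparing $U_T$ with $W_A$ thus shows that the mean is at most $t+K|A|/N$. By Jensen's inequality,
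$$\bar\rho+K\varepsilon\ge c(t)-\frac{K(K+1)|A|}{N}-\frac{K^2}{T}-\sum_{i=1}^T\mathbb E_d\eta_i. \tag{13}$$

### 4.3 Choosing $A$

Let $A_b$ consist of $b$ files drawn uniformly with replacement, and let $e$ be an independent uniform file index. By monotonicity of $U_\lambda(\cdot)$, the function
$$g_{ki}(b)=\mathbb E\,H\big(W_e\mid Z_k,U_{\lambda_i}(A_b)\big)\in[0,1]$$
is nonincreasing in $b$. For $A=A_b$,
$$\mathbb E\,\eta_i=\sum_k\big[g_{ki}(b)-g_{ki}(b+k-1)\big].$$
The average of this over $0\le b<T^2$ telescopes to at most $K^2/T^2$. Averaging (13) gives
$$\bar\rho+K\varepsilon\ge c(t)-2K^2T^2/N-2K^2/T\ge c(t)-10K^2N^{-1/3}.\qquad∎$$

## 5. Proof of Theorem 3

Call a user a *leader* if it is the weakest user requesting its file. Let the leaders have ranks $k_1<\dots<k_m$.

### Converse

We combine Bergmans' argument [13], as used in [1], with the averaging of [6, 7].

Let $C_i$ consist of the caches and requested files of the first $i$ leaders. Put $u_i=H(W_{d_{k_i}}\mid C_{i-1},Z_{k_i})$. Let $Y_i$ be the output of leader $i$, and write $\mathsf e(\cdot\mid\cdot)=2^{2h(\cdot\mid\cdot)/n}/(2\pi e)$ for conditional entropy power, with $h$ in bits. Define $Q_i=\mathsf e(Y_i\mid C_{i-1})-v_{k_i}$ and $Q_{m+1}=0$.

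The transmit power is at least $Q_1$. Fano's inequality and the conditional entropy power inequality give
$$Q_i+v_{k_i}\ge4^{Ru_i-o(1)}\,\mathsf e(Y_i\mid C_i)\ge4^{Ru_i-o(1)}(Q_{i+1}+v_{k_i}).$$
Unrolling this recursion, the power is at least $\mathcal P_R(\Lambda)-o(1)$, where $\Lambda_k=\sum_{i\le\nu_k(d)}u_i$.

For uncoded placement, $u_i$ is the fraction of leader $i$'s file stored by none of the first $i$ leaders. Fix the pattern of demands by rank, assign ranks to users uniformly at random, and relabel the files uniformly at random. Let $S$ be the number of caches containing a uniformly random library bit. Then $\mathbb ES\le t$, so (1) gives
$$\mathbb E\,u_i=\mathbb E\,\ell_i(S)\ge\ell_i .$$

By convexity and monotonicity of $\mathcal P_R$, the mean power for this pattern is at least $P_0(d)-o(1)$. Averaging over patterns gives the lower bound in (b). If the $J$ weakest users request distinct files, then $P_0(d)=\hat P_{\rm UB}(R)$. Together with the scheme of [1], this proves (a).

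### Achievability in (b)

Use the placement and multicast packets of [2], with memory sharing if $t$ is not an integer. Assign each packet that serves a leader to the weakest leader it serves. Leader $i$ is assigned packets of total rate $R\ell_i$.

For each $i$ with $\ell_i>0$, use an independent Gaussian codebook. It is indexed jointly by these packets and by leader $i$'s cached part of the requested files. This is piggyback coding [12], and the total index rate is at most $(K+1)R$. Superpose these layers. Give layer $i$ power slightly above $(4^{R\ell_i}-1)(v_{k_i}+\Pi_i)$, where $\Pi_i$ is the total power of the later layers. The total power is then arbitrarily close to $P_0(d)$.

Users decode successively. Leader $i$ knows the second index of layer $i$, so it faces rate $R\ell_i$ and decodes.

Up to the arbitrarily small excess, $\Pi_i\le v_{k_i+1}(4^{RK}-1)$. So every user of rank greater than $k_i$ sees layer $i$ at signal-to-interference-plus-noise ratio at least
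$$\frac{(4^{R\ell_*}-1)\,v_{k_i}}{4^{RK}\,v_{k_i+1}}\ge4^{R(K+1)},$$
and decodes both indices.

Each leader therefore obtains all its packets. Now consider a non-leader requesting the file of leader $i$.

* If $\ell_i>0$, it has that leader's packets and the relevant part of that leader's cache, so it decodes the file.
* If $\ell_i=0$, then $i-1\ge K-\lfloor t\rfloor$. Every packet serves at least $\lfloor t\rfloor+1$ users, and hence one of the first $i-1$ leaders. The user thus has all packets and decodes with its own cache.

The scheme of [1] assigns each of these packets to the weakest *user* it serves, so its cumulative loads are never smaller than ours. For $K=3$, $t=1$ and $d=(1,1,2)$, they are $(\frac23,1,1)$, while ours are $(\frac23,\frac23,1)$. Since $v_2>v_3$, the improvement is strict. ∎

**Remark.** Theorem 3(a) fails for coded placement with unequal gains. Take $K=4$, $N\ge2$, $\mu=\frac12$ and $v=(1,1,\epsilon,\epsilon)$. As in [14], let each user store its own coordinate of a $[4,2]$ MDS encoding of each file. One packet of size $\frac12$ serves the two weak users, and the strong users cost power $O(\epsilon)$. As $\epsilon\to0$, the power tends to $4^{R/2}-1$, whereas $\hat P_{\rm UB}\to4^{2R/3}-1$.
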